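\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\E}{\mathbb{E}}
\newcommand{\net}{\mathcal{N}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\scp}{sc}

\begin{document}
\title{A single bit can increase the capacity of a sum-network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Acyclic networks of noiseless links are considered in which every terminal computes the sum of independent uniform messages with vanishing average error. For every sufficiently large prime $p$, a sum-network over $\F$ is constructed whose capacity under arbitrary codes is less than $1$. Its capacity becomes $1$ when one link is added that carries a single bit during the whole block. Thus the capacity of a fixed network can be discontinuous in the capacity of a link, and the weakest form of the edge removal property fails. Without the added link, the network has rate-$1$ codes whose error probability is at most $1/2+o(1)$, so the strong converse also fails. The upper bound on the capacity comes from a rigidity argument: every code of rate close to $1$ must be close to arithmetic in a product of finite fields. The argument uses the polynomial Freiman--Ruzsa theorem and the polynomial inverse theorem for the $U^4$ norm.
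\end{abstract}

\begin{IEEEkeywords}
Network coding, function computation, sum-networks, edge removal, strong converse, non-linear codes.
\end{IEEEkeywords}

\section{Introduction}

Coding at the intermediate nodes of a network was introduced by Ahlswede et al.~\cite{acly}, who found the capacity of multicast networks. For more general demands there is no comparable formula, and even qualitative properties of the capacity are hard to establish.

A basic class of such demands is that of \emph{sum-networks}, in which all the terminals want the sum of the source messages. They were first studied by Ramamoorthy~\cite{ram}. Rai and Dey~\cite{rd} showed that sum-networks can simulate the solvability problem of any communication network. They deduced that linear codes are insufficient and that the capacity need not be achievable. They also built sum-networks which are linearly solvable exactly in a prescribed finite or cofinite set of characteristics. The dependence of the capacity on the alphabet was studied further in~\cite{tr}.

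This paper is about the continuity of the capacity. The \emph{edge removal problem} of Ho, Effros and Jalali~\cite{hej,jeh} asks how much rate can be lost by deleting a link of capacity $\lambda$. The loss is $O(\lambda)$ for linear codes and for co-located sources~\cite{jeh}, for some group codes~\cite{wle}, and for undirected networks~\cite{le20}. For directed networks it has been open whether the loss even tends to zero with $\lambda$~\cite{le11,le20}. Langberg and Effros~\cite{le16} gave a memoryless network in which a single bit enlarges the capacity region, and asked whether this can happen in a network of noiseless links. Kosut and Kliewer~\cite{kk} showed that such edge removal properties are equivalent to strong converses.

We show that a single bit can increase the capacity of a sum-network. The network is fixed, its links are noiseless, its sources are independent and uniform, and the criterion is vanishing average error. The gain is a positive constant, although the rate of the added link is zero. The questions above are usually asked for terminals which demand messages rather than sums. We do not settle that case (see Section~\ref{sec:disc}).

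The obstruction is arithmetic. Our rate-$1$ code treats messages as elements of a large finite field. A node which sees two messages $x_1,x_2$ has to multiply by a square root of $-(x_1+x_2)$, and this root exists half of the time. When it does not exist, one bit tells all the nodes to rescale by a non-square. The difficulty is to show that no other code avoids the problem. Linear codes are natural candidates, and so are codes over local rings, where square roots can exist almost always.

\subsection{Contributions and organization of the paper}
Section~\ref{sec:model} gives the system model and the results that we cite.
\begin{itemize}
\item In Section~\ref{sec:constr} we construct the network, state the main result (Theorem~\ref{th:main}), and give the rate-$1$ codes.
\item In Section~\ref{sec:oper} we extract linear operators from an arbitrary code of rate close to $1$ (Lemma~\ref{lem:oper}). We show that these operators reveal almost all of the messages on which they depend (Lemma~\ref{lem:vis}).
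\item In Section~\ref{sec:rigid} we show that the operators are close to multiplications in a product of finite fields, and we complete the proof. The main algebraic step is that a linear space of almost commuting matrices is close to a commuting one (Lemma~\ref{lem:comm}).
\end{itemize}
Section~\ref{sec:disc} is a discussion. The appendices prove two lemmas of linear algebra.

\section{System model}\label{sec:model}

A sum-network is a directed acyclic graph with sources and terminals. In a $(k,n)$ code, the sources hold independent uniform messages in $V=\F^k$, and every link carries an element of $\F^n$. Each node applies arbitrary functions to its inputs. An error occurs if some terminal fails to output the sum of all the messages. A rate $R$ is \emph{achievable} if there are codes with $\liminf k/n\ge R$ whose error probability tends to $0$. The \emph{capacity} is the supremum of the achievable rates. It is at least the zero-error capacity used in~\cite{rd}. A \emph{one-bit link} carries an element of $\{0,1\}$, whatever the value of $n$. The \emph{strong converse} holds if, at every rate above the capacity, the error probability tends to $1$ as $n\to\infty$.

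Entropies and logarithms are to base $p$. We write $e(s)=\exp(2\pi i s/p)$ for $s\in\F$. For random vectors $X,Y$ with independent copies $X',Y'$, let
\[
d[X;Y]=H(X'-Y')-\tfrac12H(X)-\tfrac12H(Y).
\]
The Gowers norm of $f:\F^m\to\mathbb C$ is given by
\[
\|f\|_{U^4}^{16}=\E_{x,h_1,\dots,h_4}\prod_{\omega\in\{0,1\}^4}\mathcal C^{|\omega|}f(x+\omega\cdot h),
\]
where $\mathcal C$ is complex conjugation. We use three known theorems. The constant $C_p$ depends only on the prime $p\ge5$.

\begin{itemize}
\item[(T1)] \emph{Polynomial Freiman--Ruzsa}~\cite{ggmt}. For random vectors $X,Y$ in $\F^m$ there is a subspace whose uniform distribution $\Upsilon$ satisfies $d[X;\Upsilon],\,d[Y;\Upsilon]\le C_p\,d[X;Y]$.
\item[(T2)] \emph{Polynomial $U^4$ inverse theorem}~\cite{u4}. If $f:\F^m\to\mathbb C$ has $|f|\le1$ and $\|f\|_{U^4}\ge\delta$, then some polynomial $\Pi:\F^m\to\F$ of degree at most $3$ satisfies $|\E f\,e(-\Pi)|\ge(\delta/2)^{C_p}$.
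\item[(T3)] \emph{Strong functional representation}~\cite{leg}. For finite random variables $X,Y$ there is $\Theta$, independent of $X$, such that $Y$ is a function of $(X,\Theta)$ and $H(Y|\Theta)\le I+\log_2(I+1)+4$. Here $I=I(X;Y)$, and both quantities are in bits.
\end{itemize}

A \emph{linear family} is a linear map from a vector space over $\F$ to a space of matrices, and \emph{bilinear families} are defined similarly. The \emph{rank of a family} is its largest rank after scalars are extended to $\Fb$. \emph{Rational} means defined over $\F$. We use three standard facts.
\begin{itemize}
\item[(F1)] If a member $M$ of a linear family over $\Fb$ has maximum rank, then every member maps $\ker M$ into $\im M$~\cite{fl}.
\item[(F2)] A matrix of polynomials over $\F$ of degree at most $d$, with generic rank $\rho$, has rank at least $(1-d/p)\rho$ at some rational point. Indeed, a nonzero $\rho\times\rho$ minor vanishes at a random rational point to average order at most $d\rho/p$~\cite{dkss}, and this order bounds the drop in rank.
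\item[(F3)] If a function on the subspaces of $\Fb^{\,m}$ is supermodular and Galois-invariant, then its largest maximizer is unique, and hence rational.
\end{itemize}

\section{A sum-network that gains from one bit}\label{sec:constr}

\begin{theorem}\label{th:main}
For every sufficiently large prime $p$ there is a sum-network $\net$ over $\F$ with the following properties.\\
(i) The capacity of $\net$ is less than $1$.\\
(ii) For every $k$, $\net$ has a $(k,k)$ code with error probability at most $1/2+O(p^{-k})$.\\
(iii) A one-bit link can be added to $\net$ so that the new network has, for every $k$, a $(k,k)$ code with error probability $O(p^{-k})$.
\end{theorem}

Parts (i) and (ii) show that the strong converse fails. Parts (i) and (iii) show that a link of any capacity $\lambda>0$ can be worth a fixed positive rate.

We describe $\net$ through a \emph{specification}. This is a finite set of \emph{base} variables and \emph{derived} variables, together with a list of \emph{tests}. Each derived variable $Z$ has a \emph{scope} $\scp(Z)$, which is a set of base variables. A test is a pair $(A|B)$ of disjoint sets of variables, and $(Z|\scp(Z))$ is always among the tests.

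In a \emph{realization} of dimension $k$, the base variables are independent and uniform in $V$, and each derived variable is a $V$-valued function of its scope. The \emph{defect} of the realization is the sum, over all tests, of $H\big(\sum_{Z\in A}Z\,\big|\,B\big)$.

\vspace{2mm}\noindent
\textbf{Construction $\mathbf K_1$:} \emph{A sum-network from a specification.}
There is a source for each base variable, a source $r_Z$ for each derived variable $Z$, and one more source $s_*$. Put $\sigma(Z)=r_Z$ if $Z$ is derived, and $\sigma(Z)=Z$ if $Z$ is a base variable.
\begin{itemize}
\item For each derived $Z$ there is a link $(u_Z,u'_Z)$. The node $u_Z$ has links from $r_Z$ and from $\scp(Z)$.
\item For each test $\tau=(A|B)$ there is a link $(u_\tau,u'_\tau)$. The node $u_\tau$ has links from all the sources outside $\sigma(A)$.
\item For each test there are two terminals. The terminal $d_\tau$ has links from $u'_\tau$, from $\sigma(B)$, and from every $u'_Z$. The terminal $d'_\tau$ has links from $u'_\tau$ and from $\sigma(A)$.
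\end{itemize}
The use of $s_*$ and of a pair of terminals follows Construction $C_1$ of~\cite{rd}. Masking a variable by a source is a device used in~\cite{cg}.

\begin{lemma}\label{lem:spec}
If rate $1$ is achievable in this network, then the specification has realizations with $k\to\infty$ and defect $o(k)$.
\end{lemma}
\begin{IEEEproof}
Take codes with vanishing error and $n\le k+o(k)$. We may assume that $k\to\infty$, since an error-free code can be repeated. Let $P_Z$ and $m_\tau$ be the symbols on $(u_Z,u'_Z)$ and $(u_\tau,u'_\tau)$, and let $P=(P_Z)_Z$. Let $\Sigma_\tau$ be the sum of the messages in $\sigma(A)$, and let $\Sigma'_\tau$ be the sum of the other messages.

The pair $(m_\tau,\Sigma'_\tau)$ is independent of $\sigma(A)$. So Fano's inequality at $d'_\tau$ gives $H(\Sigma'_\tau|m_\tau)=o(k)$. Since $H(m_\tau)\le n$, it follows that $H(m_\tau|\Sigma'_\tau)=o(k)$. Because of $s_*$, the sum $\Sigma'_\tau$ is independent of $(P,\sigma(A),\sigma(B))$. Fano's inequality at $d_\tau$ now gives
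\begin{equation}\label{eq:fano}
H(\Sigma_\tau\,|\,P,\sigma(B))=o(k).
\end{equation}
The pairs $(r_Z,P_Z)$ are independent given the base variables. Hence (\ref{eq:fano}) for the test $(Z|\scp(Z))$ gives $H(r_Z|P_Z,\scp(Z))=o(k)$. Therefore $H(P_Z|\scp(Z))\ge k-o(k)$, and $I(P_Z;\scp(Z))=o(k)$.

Apply (T3) to $(\scp(Z),P_Z)$, independently for each $Z$. Add independent randomness which generates $r_Z$ from $(\scp(Z),P_Z)$, and let $\Theta$ be all of this randomness. Then $\Theta$ is independent of the base variables, $r_Z$ is a function of $(\scp(Z),\Theta)$, and $H(P|\Theta)=o(k)$. By (\ref{eq:fano}), $H(\Sigma_\tau|\sigma(B),\Theta)=o(k)$ for every $\tau$. Fix a value of $\Theta$ for which the sum of these entropies is $o(k)$, and realize $Z$ as $r_Z$.
\end{IEEEproof}

\vspace{2mm}\noindent
\textbf{Construction $\mathbf K_2$:} \emph{The specification.}
We start with base variables $x_0,\dots,x_p$ and $w$. Write $x=(x_0,\dots,x_p)$. Let $x_{-i}$ omit $x_i$, and let $x_{-ij}$ omit $x_i$ and $x_j$.

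Each derived variable will have an \emph{intended value}. To describe it, identify $V$ with $\mathbb F_q$, where $q=p^k$, and fix $\gamma\in\mathbb F_q^*$. We use the following symbols, called \emph{multipliers}. Each has a scope and an intended $\F$-linear operator. Except for $\Phi$, the operator is multiplication by the element shown.
\[
\begin{array}{c|cccccc}
\text{multiplier}&D_i&E_i&G_{ij}\ (i\ne j)&N&U&\Phi\\ \hline
\text{scope}&x_i&x_{-i}&x_{-ij}&w&x_1,x_2&\emptyset\\
\text{operator}&\gamma x_i&\gamma^{p+1}\prod_{l\ne i}x_l&\gamma^{p}\prod_{l\ne i,j}x_l&\gamma w&\sqrt{-\gamma(x_1+x_2)}&s\mapsto s^p
\end{array}
\]
One square root of each square is fixed, and $U=0$ if there is no root. Each multiplier $O$ has its own base variable $w_O$. It also has a derived variable $\hat w_O$, with scope $\scp(O)\cup\{w_O\}$ and intended value $Ow_O$.

A \emph{declaration} ``$T=OY$'', for variables $T$ and $Y$, adds a derived variable $Y^*$ and three tests
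\begin{equation}\label{eq:decl}
(Y,w_O,Y^*\,|\,\emptyset),\qquad (T,\hat w_O\,|\,\scp(O),Y^*),\qquad (Y\,|\,T,\scp(O)).
\end{equation}
The scope of $Y^*$ consists of all the base variables, and its intended value is $-(Y+w_O)$. The specification has the following parts, and the declarations determine the intended values.
\begin{enumerate}
\item A variable $t$ with scope $x$, and variables $y_i$ with scope $x_{-i}$ for $0\le i\le p$. We declare $t=D_iy_i$, $t=E_ix_i$, and $y_i=G_{ij}x_j$ for $i\ne j$. We add the tests $(x_j|y_0,\dots,y_p)$.
\item Variables $v_j$ with scope $\{x_j,w\}$ for $0\le j\le3$. We declare $v_j=D_jw$, $v_0=Nx_0$ and $v_3=Nx_3$.
\item Two chains of declarations for each of the identities
\[
D_0O=OD_0\quad(O=D_1,D_2,D_3,U),\qquad \Phi D_0=D_0^p\Phi.
\]
The chains start at $w$, apply the two sides one factor at a time, and end at the same variable. Their variables have scope $\{x,w\}$.
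\item Variables $v,v'$ with scope $\{x,w\}$, the declarations $v=Uw$ and $v'=Uv$, and the test $(v',v_1,v_2|\emptyset)$.
\end{enumerate}
Part 1 is a multiplicative form of the network $\mathcal S_m^*$ of~\cite{rd} with $m=p+2$, which has no linear solution in characteristic $p$. That algebraic relations over finite fields give approximate entropic solutions was shown by Mat\'u\v s~\cite{matus}.

The network $\net$ is obtained by applying $K_1$ to this specification and adding two nodes $h,h'$. The node $h$ has links from $x_1$ and $x_2$, and has no outgoing link. The node $h'$ has no incoming link, and has links to every $u_Z$ and every terminal. These two nodes have no effect in $\net$. The one-bit link of part (iii) is $(h,h')$.

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}(ii),(iii)]
Let $\mathcal E$ be the event that $x_0,\dots,x_p,w$ are nonzero and $-\gamma(x_1+x_2)$ is a nonzero square. On $\mathcal E$, the intended operators are invertible, and in every test the intended values of $B$ determine the intended sum over $A$. For the tests in part 1, note that $\prod_iy_i=\gamma^{p(p+1)}(\prod_jx_j)^p$. This determines $\prod_jx_j$, and hence each $x_j$.

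Let $u_Z$ send $r_Z-Z$, using the intended value of $Z$. Let $u_\tau$ send the sum of its inputs. Then $d'_\tau$ obtains the total sum. On $\mathcal E$, the terminal $d_\tau$ recovers the variables in $B$, then their sum over $A$, then the sum of $\sigma(A)$, and so the total sum.

Taking $\gamma=1$ gives $\Pr(\mathcal E)\ge1/2-O(1/q)$, which proves (ii). For (iii), the node $h$ announces whether $-(x_1+x_2)$ is a square. The nodes use $\gamma=1$ if it is, and a fixed non-square $\gamma$ otherwise. Then $\Pr(\mathcal E)=1-O(1/q)$.
\end{IEEEproof}

\begin{remark}
Condition the code of part (ii) on $\mathcal E$. All the terminals then decode correctly, and the joint entropy of the sources drops by only $O(1)$. So the outer bound obtained by applying all valid linear information inequalities to the sources and links allows rate $1$. By part (i), this bound is not tight.
\end{remark}

\section{From codes to operators}\label{sec:oper}

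Suppose that the capacity of $\net$ is at least $1$. By Lemma~\ref{lem:spec}, fix a sequence of realizations with defect $o(k)$. We derive a contradiction in this section and the next, passing to subsequences when convenient.

A subset of $\F^m$ is \emph{dense} if its density is $p^{-o(k)}$. For operators, $O\approx O'$ means that $\rk(O-O')=o(k)$. For random operators this is meant in expectation. For operators indexed by a specified set it is meant uniformly over that set.

\begin{lemma}\label{lem:oper}
Each multiplier $O$ can be assigned an operator on $V$, which is a function of $\scp(O)$ and has expected corank $o(k)$, such that every declaration $T=OY$ satisfies
\begin{equation}\label{eq:lin}
H(T-OY\,|\,\scp(O))=o(k).
\end{equation}
These operators satisfy $E_j\approx D_iG_{ij}$ for $i\neq j$, and
\begin{equation}\label{eq:ident}
[D_0,O]\approx0\quad(O=D_1,D_2,D_3,U),\qquad \Phi D_0\approx D_0^p\Phi,\qquad U^2+D_1+D_2\approx0.
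\end{equation}
\end{lemma}
\begin{IEEEproof}
The last test in (\ref{eq:decl}) gives $H(T|C')\ge H(Y|C')-o(k)$ for every $C'\supseteq\scp(O)$. Hence
\begin{equation}\label{eq:yfull}
H(y_i|x_{-j})\ge k-o(k)\qquad(i\ne j).
\end{equation}
In the same way, the variables in parts 3 and 4 have entropy $k-o(k)$ given $x$. So $H(Y|\scp(O))\ge k-o(k)$ in every declaration.

Fix a declaration and condition on a value of $\scp(O)$. Then $\Gamma=(Y,T)$ and $\Gamma'=(w_O,\hat w_O)$ are independent. Put
\[
\Delta=k-H(Y)+H(T+\hat w_O\,|\,Y+w_O).
\]
By (\ref{eq:decl}), the average of $\Delta$ is $o(k)$. We have $H(\Gamma+\Gamma')\le k+\Delta$ and $d[\Gamma;-\Gamma']\le\Delta$. So (T1) gives a subspace $\mathcal H\subseteq V\times V$ of dimension at most $k+O(\Delta)$, modulo which both $\Gamma$ and $\Gamma'$ have entropy $O(\Delta)$.

Since $w_O$ is uniform, the first projection of $\mathcal H$ has dimension $k-O(\Delta)$. Hence $\mathcal H\cap(0\times V)$ has dimension $O(\Delta)$. Choose a linear map $O$ such that $(s,Os)\in\mathcal H$ for all $s$ in that projection. Then $T-OY$ and $\hat w_O-Ow_O$ have entropy $O(\Delta)$.

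Two declarations with the same multiplier give operators that both fit $\hat w_O$. Their difference has expected rank $o(k)$, so one of them serves for all. The bound on the corank follows from (\ref{eq:lin}) and $H(T|\scp(O))\ge k-o(k)$.

Combining three instances of (\ref{eq:lin}) gives $H((E_j-D_iG_{ij})x_j|x_{-j})=o(k)$. This entropy equals the expected rank of $E_j-D_iG_{ij}$. The same argument with $w$, conditioned on $x$, gives (\ref{eq:ident}).
\end{IEEEproof}

The next lemma rules out codes in which a large part of a message does not affect the operator. On such a part the code would be linear, and the obstruction of $\mathcal S^*_{p+2}$ would apply.

\begin{lemma}\label{lem:vis}
(i) If a random operator $\hat D$ is jointly distributed with $x_j$ and $\hat D\approx D_j$, then $H(x_j|\hat D)=o(k)$.\\
(ii) There is a set $\mathcal G_0\subseteq V$ of density at least $0.9$ with the following property. For every $\rho=o(k)$, uniformly in $z\in\mathcal G_0$, at most $p^{o(k)}$ vectors $\tilde z$ satisfy $\rk(D_0(z)-D_0(\tilde z))\le\rho$.
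\end{lemma}
\begin{IEEEproof}
Let $h_j(\epsilon)$ be the maximum of $H(x_j|\hat D)/k$ subject to $\E\rk(D_j-\hat D)\le\epsilon k$. Pass to a subsequence on which $h_j(1/m)$ converges for all $j$ and $m$. Put $\kappa_j=\inf_m\lim_kh_j(1/m)$. Every $\hat D\approx D_j$ has $H(x_j|\hat D)\le\kappa_jk+o(k)$, and a diagonal argument gives $\hat D_j\approx D_j$ attaining this bound. We show that all $\kappa_j$ are zero.

Generate $\hat D_j$ from $x_j$, independently for each $j$. Let $x'_j$ be a conditionally independent copy of $x_j$ given $\hat D_j$. Put $\Omega_j=(\hat D_j,x'_j)$ and $\Omega=(\Omega_j)_j$. Given $\Omega$, the $x_j$ are independent, and $H(x_j|\Omega)=\kappa_jk+o(k)$.

\emph{Step 1: the code is linear given $\Omega$.}
Put $\hat E_j=E_j(x'_{-j})$. Replace the coordinates of $x$ by those of $x'$ one at a time. Every intermediate tuple is uniform. Since $E_j\approx D_iG_{ij}$, and $G_{ij}$ does not depend on $x_i$, each replacement changes $E_j$ by expected rank $o(k)$. Thus $\hat E_j\approx E_j$.

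It follows that $Z=t-\sum_j\hat E_jx_j$ satisfies $H(Z|x_{-j},\Omega)=o(k)$ for every $j$. By the independence of the $x_j$,
\[
H(Z|\Omega)=\sum_jI(Z;x_j|x_{<j},\Omega)\le\sum_jI(Z;x_j|x_{-j},\Omega)=o(k).
\]
Put $\xi_i=\sum_{j\ne i}\hat E_jx_j$. Given $x_i$, the variables $t$ and $y_i$ determine each other up to entropy $o(k)$. Given $\Omega$, the pair $(\xi_i,y_i)$ is independent of $x_i$. Hence $H(\xi_i|y_i,\Omega)$ and $H(y_i|\xi_i,\Omega)$ are both $o(k)$.

Now $\sum_i\xi_i=p\sum_j\hat E_jx_j=0$. So, given $\Omega$, any one $y_j$ is determined by the others up to entropy $o(k)$. The tests of part 1 therefore give, for every $j$,
\begin{equation}\label{eq:count}
k\sum_l\kappa_l\le\sum_{i\ne j}H(y_i|\Omega)+o(k).
\end{equation}

\emph{Step 2: $H(y_i|\Omega)\le\kappa_jk+o(k)$ for $i\ne j$.}
Write $X=x_{-i}$. Let $x''_i$ be a conditionally independent copy of $x_i$ given $(X,\,t-E_ix_i)$, and let $t''$ be the value of $t$ at $(X,x''_i)$. Put
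\[
s=x_i-x''_i,\qquad W=(x_i,x''_i,t-t'').
\]
Then $E_i(X)s=t-t''$. By (\ref{eq:lin}), $H(x_i,x''_i|X)\ge2k-o(k)$, and so $H(s|X)\ge k-o(k)$. Together with $H(t|x_i,y_i)=o(k)$, this also gives $I(X;W|y_i)=o(k)$.

Let $(\tilde X,\tilde\Omega)$ be a conditionally independent copy of $(X,(\Omega_l)_{l\ne i})$ given $(y_i,W)$. Then $s$ lies in the kernel of $E_i(X)-E_i(\tilde X)$, and
\[
H(s|X,\tilde X)\ge H(s|X)-I(W;\tilde X|y_i)\ge k-o(k).
\]
Hence $E_i(X)\approx E_i(\tilde X)\approx\hat E_i(\tilde\Omega)$. Recall that $E_i\approx D_jG_{ji}$, where $G_{ji}$ is a function of $x_{-ij}$ and has expected corank $o(k)$. So some function of $(\tilde\Omega,x_{-ij})$ is $\approx D_j$. Therefore
\[
\kappa_jk+o(k)\ge H(x_j|\tilde\Omega,x_{-ij})\ge H(y_i|\tilde\Omega,x_{-ij})\ge H(y_i|\Omega)-I(y_i,W;x_{-ij}).
\]
The last term is at most $I(y_i;x_{-ij})+I(W;X|y_i)$, which is $o(k)$ by (\ref{eq:yfull}).

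Take $j$ with $\kappa_j$ smallest. Then (\ref{eq:count}) gives $(p+1)\kappa_j\le\sum_l\kappa_l\le p\kappa_j$. So all $\kappa_l$ vanish, which proves (i).

For (ii), let $\beta_\epsilon(z)$ be the logarithm of the number of $\tilde z$ with $\rk(D_0(z)-D_0(\tilde z))\le\epsilon k$. Choose $\tilde z$ uniformly among these for $z=x_0$. As $x_0$ is uniform,
\[
\E\beta_\epsilon=H(\tilde z|x_0)\le H(x_0|\tilde z)\le k\,h_0(\epsilon).
\]
Since $\kappa_0=0$, there are constants $\epsilon_m>0$ and a sequence $m_k\to\infty$ such that $h_0(\epsilon_m)\le4^{-m}$ for $1\le m\le m_k$. Let $\mathcal G_0$ consist of the $z$ with $\beta_{\epsilon_m}(z)\le10\cdot2^{-m}k$ for all these $m$. Markov's inequality bounds the density of its complement by $0.1$.
\end{IEEEproof}

\section{Rigidity of codes of rate close to one}\label{sec:rigid}

We need two lemmas on matrices. Their implied constants are absolute, and they are proved in Appendices~\ref{app:a} and~\ref{app:b}.

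\begin{lemma}\label{lem:dense}
Let $p\ge5$ and $\Delta,r\ge1$. Suppose that a linear family $M:\F^m\to\Hom(V_1,V_2)$ has rank at most $r$ at each point of a set of density at least $p^{-\Delta}$. Then there are rational subspaces $Y\subseteq\F^m$, $P\subseteq V_1$ and $Q\subseteq V_2$ such that
\[
M(Y)P\subseteq Q,\qquad \codim Y=O(\Delta),\qquad \codim P+\dim Q=O(r).
\]
\end{lemma}

The bound on $\codim Y$ does not involve $r$. By taking a block-diagonal family, we may therefore apply the lemma to an \emph{average} of ranks.

\begin{lemma}\label{lem:comm}
Let $p$ be sufficiently large. Let $M:X\to\End(V)$ be a linear family such that the bilinear family $[M_x,M_y]$ has rank at most $\rho$. Then there are a subspace $Y\subseteq X$ of codimension $O(\rho)$, a space $\tilde V\supseteq V$ of dimension $\dim V+O(\rho)$, and a linear family $\lambda:Y\to\End(\tilde V)$ of commuting operators, such that $\lambda-M$ has rank $O(\rho)$ on $Y$.
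\end{lemma}

Here and below, an operator is extended by zero on a complement when the space is enlarged.

Write $A_z=D_0(z)$ and $A'_z=D_3(z)$. By Markov's inequality, there is a set $\mathcal G\subseteq\mathcal G_0$ of density at least $0.8$ on which the first two relations of (\ref{eq:ident}) hold uniformly in $x_0=z\in\mathcal G$, on average over the other variables.

\begin{lemma}\label{lem:family}
There are a subspace $Y\subseteq V$ of codimension $o(k)$, a dense set $S\subseteq\mathcal G$ lying in one coset of $Y$, a space $\tilde V\supseteq V$ of dimension $k+o(k)$, and a commuting linear family $\lambda:Y\to\End(\tilde V)$, such that
\[
A_z-A_{\tilde z}\approx\lambda(z-\tilde z),\qquad[A_z,\lambda(y)]\approx0\qquad(z,\tilde z\in S,\ y\in Y).
\]
\end{lemma}
\begin{IEEEproof}
\emph{Step 1: a dense set on which $v_0$ is affine in each argument.}
Regard $v_0$ as a function of $(z,w)$. By (\ref{eq:lin}), there are lists of size $p^{o(k)}$, one for each $z$ and one for each $w$, which contain $v_0-A_zw$ and $v_0-N(w)z$ respectively, for all but an $o(1)$ fraction of the pairs $(z,w)$. Call such a pair \emph{regular}. Define regular pairs $(z',w)$ for $v_3$ in the same way.

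Keep the regular pairs $(z,w)$ such that $z\in\mathcal G$ and $(z',w)$ is regular for at least $3/4$ of all $z'$. Fix the most popular positions in the two lists. Then delete the $z$ which remain in too few pairs. We obtain a dense set $\mathcal B$, in which every $z$ that occurs does so with a dense set of $w$, and
\begin{equation}\label{eq:biaff}
v_0(z,w)=A_zw+\nu(z)=N(w)z+\mu(w)\qquad\text{on }\mathcal B.
\end{equation}

\emph{Step 2: a linear family.}
The conclusion of this step is a variant of~\cite[Cor.~2.4]{u4}; we derive it from (T2). Put $f(z,w,\xi)=1_{\mathcal B}(z,w)\,e(\xi\cdot v_0(z,w))$ on $V^3$.

In $\|f\|_{U^4}^{16}$, average first over the cube $(\xi_\omega)$. For cubes $(z_\omega)$ and $(w_\omega)$, the result is $0$ or $1$. It is $1$ if all $256$ pairs $(z_\omega,w_{\omega'})$ lie in $\mathcal B$. Indeed, (\ref{eq:biaff}) then makes $v_0(z_\omega,w_{\omega'})$ affine in each of $\omega$ and $\omega'$. So $\omega\mapsto\xi_\omega\cdot v_0(z_\omega,w_\omega)$ has degree at most $3$, and its alternating sum is zero. Using $\|g\|_{U^4}\ge|\E g|$ once in each variable, this event has probability at least the $256$th power of the density of $\mathcal B$.

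By (T2), $|\E f\,e(-\Pi)|\ge p^{-o(k)}$ for some cubic $\Pi$. Let $\xi\cdot M_zw$ be the part of $\Pi$ that is linear in each of $z,w,\xi$. Apply the Cauchy--Schwarz inequality to duplicate $z$. The monomials not involving $z$ cancel, and we get
\[
\E_{z,\tilde z}\Big|\E_{w,\xi}\,g_{z\tilde z}(w)\,g'_{z\tilde z}(\xi)\,e\big(\xi\cdot(A_z-A_{\tilde z}-M_{z-\tilde z})w\big)\Big|\ge p^{-o(k)}.
\]
Here $|g|,|g'|\le1$, and $g=0$ unless both $z$ and $\tilde z$ occur in $\mathcal B$. The inner average is at most $p^{-\rho/2}$, where $\rho$ is the rank of the matrix in it. Fixing a suitable $\tilde z$, we obtain a dense set $S$ of vectors occurring in $\mathcal B$ on which $A_z-M_z$ is constant up to rank $o(k)$.

\emph{Step 3: the same family describes $A'$.}
Since $S\subseteq\mathcal G$, there is a set $\mathcal G'$ of density $1-o(1)$ on which $\E_{z\in S}\rk[A_z,A'_{z'}]=o(k)$. For each $w$ occurring in $\mathcal B$, at least half of all $z'$ lie in $\mathcal G'$ and form a regular pair with $w$. Fix list positions again. We obtain a set $\mathcal B'\subseteq\mathcal G'\times V$ on which
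\[
v_3(z',w)=A'_{z'}w+\nu'(z')=N(w)z'+\mu'(w),
\]
and for which there are $p^{3k-o(k)}$ triples with $z\in S$, $(z,w)\in\mathcal B$ and $(z',w)\in\mathcal B'$.

By the Cauchy--Schwarz inequality, there are $p^{4k-o(k)}$ tuples $(z,\tilde z,z',\tilde z',w)$ in which $(z,z',w)$ and $(\tilde z,\tilde z',w)$ are such triples and $z-\tilde z=z'-\tilde z'$. For each of them the terms involving $N(w)$ cancel. So $(A_z-A_{\tilde z}-A'_{z'}+A'_{\tilde z'})w$ equals a vector that does not depend on $w$. Hence this matrix has rank $o(k)$ for $p^{3k-o(k)}$ quadruples.

Thus, for a dense set of $y$, we have $M_y\approx A'_{z'}-A'_{\tilde z'}$ for some $z',\tilde z'\in\mathcal G'$. For these $y$ we get $\E_{z\in S}\rk[A_z,M_y]=o(k)$.

\emph{Step 4: commutation on a subspace.}
By Lemma~\ref{lem:dense}, the last bound holds for all $y$ in a subspace $Y_1$ of codimension $o(k)$. On a subspace, the largest rank of a linear family at a rational point is at most twice its average rank. So, after discarding half of $S$, we have $[A_z,M_y]\approx0$ for all $z\in S$ and $y\in Y_1$.

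Taking differences gives $[M_{y'},M_y]\approx0$ for a dense set of $y'$ and all $y\in Y_1$. Apply Lemma~\ref{lem:dense} again, averaging over $y$. It gives the same conclusion for all $y'$ in a subspace $Y_2$ of codimension $o(k)$. By (F2), the commutator family on $Y_1\cap Y_2$ has rank $o(k)$. Now apply Lemma~\ref{lem:comm}, and intersect $S$ with the most popular coset of $Y$.
\end{IEEEproof}

The next lemma will exclude local rings. It is a weak form of Eggert's conjecture~\cite{berg}.

\begin{lemma}\label{lem:egg}
Let $\Lambda$ be a finite-dimensional commutative $\Fb$-algebra with nilradical $\mathfrak n$, and let $\kappa=\dim\{a\in\Lambda:a^p=0\}$. Then $\dim\mathfrak n\le5\kappa$.
\end{lemma}
\begin{IEEEproof}
Let $u\in\mathfrak n$, and consider a Jordan block $b,ub,\dots,u^{j-1}b$ of multiplication by $u$ on $\Lambda$. The elements $u^ib$ with $i\ge j/2$ have $p$th power zero. There are at least $(j-1)/2$ of them, so $\rk u\le2\kappa$.

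Take $u\in\mathfrak n$ of maximum rank. By (F1), $\mathfrak n\cdot\ker u\subseteq\im u$. So the semilinear map $a\mapsto a^p$ sends $\mathfrak n\cap\ker u$ into $\im u$. Hence $\dim\mathfrak n-2\kappa\le\dim(\mathfrak n\cap\ker u)\le\kappa+2\kappa$.
\end{IEEEproof}

\begin{lemma}\label{lem:fields}
The space $\tilde V$ is the direct sum of two $\lambda$-invariant subspaces. One has dimension $o(k)$. The other can be identified with a product of finite fields $R=\prod_iK_i$, on which $\lambda(Y)$ acts by multiplication by the elements of a subspace of $R$ of codimension $o(k)$.
\end{lemma}
\begin{IEEEproof}
Let $z,\tilde z\in S$ and $y=z-\tilde z$. The operators $A_{\tilde z}$ and $\lambda(y)$ commute up to rank $o(k)$, so $A_z^p\approx A_{\tilde z}^p+\lambda(y)^p$. By (\ref{eq:ident}), $\Phi\lambda(y)\approx\lambda(y)^p\Phi$. Therefore
\[
\rk(A_z-A_{\tilde z})\le\rk\lambda(y)^p+o(k).
\]
Suppose that $\lambda(y)^p\approx0$ for all $y$ in a rational subspace $Y_0\subseteq Y$. Some coset of $Y_0$ contains $|Y_0|p^{-o(k)}$ points of $S$. So Lemma~\ref{lem:vis}(ii) gives $\dim Y_0=o(k)$.

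Extend scalars to $\Fb$, and denote this by a bar. For a subspace $W\subseteq\overline{\tilde V}$, let $Z(W)$ be the subspace $\{y\in\bar Y:\lambda(y)^pW=0\}$. We claim that
\begin{equation}\label{eq:ZW}
\codim W=o(k)\quad\Longrightarrow\quad\dim Z(W)=o(k).
\end{equation}
Choose $L\to\infty$ with $L\codim W=o(k)$. The function $W'\mapsto\dim Z(W')-L\codim W'$ is supermodular. By (F3), it has a rational maximizer $W_*$. The maximum is nonnegative, so $\codim W_*\le k/L=o(k)$. The previous paragraph then gives $\dim Z(W_*)=o(k)$. By maximality, $\dim Z(W)\le\dim Z(W_*)+L\codim W$, which proves (\ref{eq:ZW}).

Let $\mathcal A$ be the unital algebra generated by $\lambda(Y)$. Choose $v\in\overline{\tilde V}$ to maximize the rank of $y\mapsto\lambda(y)v$, and let $a$ be in the kernel of this map. By (F1), $\im\lambda(a)\subseteq\lambda(\bar Y)v$. Commutativity now gives $\lambda(a)^2=0$. By (\ref{eq:ZW}), the kernel has dimension $o(k)$.

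It follows that $W=\bar{\mathcal A}v$ has codimension $o(k)$. Let $\Lambda$ be the image of $\bar{\mathcal A}$ in $\End(W)$. Then $\dim\Lambda=\dim W=k\pm o(k)$, and the image of $\bar Y$ has codimension $o(k)$ in $\Lambda$. By (\ref{eq:ZW}), the elements of $\Lambda$ with $p$th power zero form a subspace of dimension $o(k)$. By Lemma~\ref{lem:egg}, the nilradical of $\Lambda$ has dimension $o(k)$. So the residue fields $K_i$ of $\mathcal A$ satisfy $\sum_i\dim_{\F}K_i\ge k-o(k)$.

Decompose $\tilde V=\bigoplus_iV_i$ according to the local factors of $\mathcal A$. Each $\dim V_i$ is a positive multiple of $\dim K_i$. Hence the summands with $\dim V_i>\dim K_i$ have total dimension $o(k)$. Each remaining summand is isomorphic to $K_i$, and we let $R$ be their sum. If $\lambda(y)$ vanishes on $R$, then $\lambda(y)v$ lies in the discarded part. Such $y$ therefore form a subspace of dimension $o(k)$.
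\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}(i)]
We first show that every operator $O$ is within rank $O(\rho)+o(k)$ of multiplication by an element of $R$, where $\rho=\E_{z\in S}\rk[O,A_z]$.

Let $O_R$ be the compression of $O$ to $R$. Half of the points $z\in S$ have $\rk[O,A_z]\le2\rho$. By taking differences, $[O_R,\lambda(y)]$ has rank $O(\rho)+o(k)$ for a dense set of $y\in Y$. Lemmas~\ref{lem:dense} and~\ref{lem:fields} give subspaces $R',P,Q$ of $R$ such that
\[
O_R(rv)-r\,O_R(v)\in Q\qquad(r\in R',\ v\in P),
\]
where $\codim R'$, $\codim P$ and $\dim Q$ are $O(\rho)+o(k)$.

Take a basis of $R$ made of bases of the $K_i$. Some $v\in P$ has all but at most $\codim P$ of its coordinates equal to $1$. The factors in which $v$ vanishes form an ideal $\mathfrak a$ of dimension at most $\codim P$. Choose $c\in R$ with $cv\equiv O_R(v)$ modulo $\mathfrak a$. Then $O_R-c$ maps $R'v$ into $Q+\mathfrak a$. As $R'v$ has codimension $O(\rho)+o(k)$, the assertion follows.

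Since $S\subseteq\mathcal G$, we can apply this to $D_1$, $D_2$ and $U$. We obtain elements $a(x_1)$, $b(x_2)$ and $c(x_1,x_2)$ of $R$ with $D_1\approx a$, $D_2\approx b$ and $U\approx c$. By (\ref{eq:ident}), $c^2+a+b\approx0$. Writing $d_i=\dim K_i$, we get
\begin{equation}\label{eq:squares}
\sum_id_i\Pr\big[-(a_i+b_i)\text{ is not a square in }K_i\big]=o(k).
\end{equation}

The elements $a$ and $b$ are independent. By Lemma~\ref{lem:vis}(i), each has entropy $k-o(k)$. So, apart from factors of total dimension $o(k)$, we have $H(a_i),H(b_i)\ge0.99\,d_i$.

Fix such a factor, and put $q_i=|K_i|$. Call a value \emph{heavy} if its probability exceeds $q_i^{-3/4}$. There are fewer than $q_i^{3/4}$ heavy values. Hence each of $a_i,b_i$ is heavy with probability at most $4(0.01+\log 2)$, which is at most $0.08$ for large $p$.

Let $\alpha,\beta$ be the distributions of $a_i,b_i$ restricted to the values that are not heavy. Let $\chi$ be the quadratic character of $K_i$. The standard bilinear character sum bound (see~\cite{chor}) gives
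\[
\Big|\sum_{s,s'}\alpha(s)\beta(s')\chi(-s-s')\Big|\le q_i^{1/2}\|\alpha\|_2\|\beta\|_2\le q_i^{-1/4}.
\]
Also $\sum_s\alpha(s)\beta(-s)\le q_i^{-3/4}$. So the probability in (\ref{eq:squares}) is at least $\frac12(0.84-q_i^{-1/4}-q_i^{-3/4})\ge\frac14$. The left side of (\ref{eq:squares}) is therefore at least $k/4-o(k)$, a contradiction.
\end{IEEEproof}

\section{Discussion}\label{sec:disc}

Theorem~\ref{th:main} shows that noiseless links, independent sources and a linear demand do not guarantee continuity of the capacity, or a strong converse. The gain is not a matter of rate. The added bit lets separated nodes agree on a choice which depends jointly on two messages, and no positive margin in the block length as small as $o(k)$ can replace it.

The prime $p$ and the network are large, and we have not estimated the gap in part (i). The proof depends on the polynomial bounds in (T1) and (T2). Quasi-polynomial bounds would not suffice, because the losses must be $o(k)$ for every defect that is $o(k)$.

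The sum demand is used only in Lemma~\ref{lem:spec}, where it supplies the exact addition that (T1) and (T2) require. When terminals demand messages, a network can impose a group law only approximately. To extend Theorem~\ref{th:main} to multiple-unicast networks by this method, one would need to show that such an approximate law is close to an exact one. We leave this open.

\appendices
\section{Proof of Lemma~\ref{lem:dense}}\label{app:a}

The proof combines the tangent space method of~\cite{akz,cm} with Kempf's uniqueness argument~\cite{kempf}, which was applied to tensors in~\cite{derk}.

We may take $r$ to be an integer. Let $\mathcal Z\subseteq\Fb^{\,m}$ be the locus where $\rk M\le2r$, and let $c$ be its codimension. Take $c$ generic linear combinations of the minors of size $2r+1$, and $m-c$ generic linear combinations of the polynomials $z_i^p-z_i$. These $m$ polynomials have finitely many common zeros. At each point of the given set, the first $c$ of them vanish to order at least $r+1$, and the others vanish. B\'ezout's inequality gives
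\[
p^{m-\Delta}(r+1)^c\le(2r+1)^cp^{m-c}.
\]
Hence $(p/2)^c\le p^\Delta$, and $c\le2\Delta$.

On a component of $\mathcal Z$ of codimension $c$, choose a point $z_0$ where the rank $\rho\le2r$ is largest. The Zariski tangent space at $z_0$ of the locus $\rk M\le\rho$ is
\[
\{z:M(z)\ker M(z_0)\subseteq\im M(z_0)\},
\]
and it has codimension at most $c$. This proves the lemma over $\Fb$.

It remains to make the subspaces rational. View $M$ as a tensor in $B_1\otimes B_2\otimes B_3$. We have found subspaces of the $\bar B_i$, of dimensions at most $b_1=2\Delta$ and $b_2=b_3=2r$, such that $M$ is a sum of three tensors, the $i$th having its $i$th factor in the $i$th subspace.

A \emph{weighting} consists of a basis of each $\bar B_i$ and a nonnegative weight for each basis vector. It is \emph{admissible} if every basis tensor occurring in $M$ has total weight at least $1$. Its \emph{cost} is the sum of the squared weights, those in $\bar B_i$ being divided by $b_i$. There is an admissible weighting of cost at most $3$. A minimum exists, because there are only finitely many possible supports.

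Admissibility and cost depend only on the filtrations of the $\bar B_i$ by weight. Any two filtrations of a space have a common adapted basis. Averaging the weights in such bases preserves admissibility, and it strictly lowers the cost of two different minimizers. So the minimizing filtrations are unique, and hence rational.

The vectors of weight at least $1/3$ span rational subspaces of dimensions at most $27b_i$. Every basis tensor occurring in $M$ has a factor in one of these subspaces. This gives the required $Y$, $P$ and $Q$.

\section{Proof of Lemma~\ref{lem:comm}}\label{app:b}

All implied constants in this appendix are absolute. The first lemma uses derivatives of a Schur complement, in the spirit of~\cite{cm,mz}.

\begin{lemma}\label{lem:schur}
Let $p\ge17$, and let $C:X\times X\to\Hom(V_1,V_2)$ be an alternating bilinear family of rank at most $\rho$. There are a subspace $P\subseteq V_1$ of codimension $O(\rho)$, a subspace $Q\subseteq V_2$ of dimension $O(\rho)$, a space $B$ of dimension $O(\rho)$, and linear families $b:X\to\Hom(V_1,B)$ and $a:X\to\Hom(B,V_2)$, all rational, such that
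\[
C(x,y)=a(x)b(y)-a(y)b(x)\qquad\text{on }P,\text{ modulo }Q.
\]
\end{lemma}
\begin{IEEEproof}
It suffices to express an arbitrary bilinear family in the form $a(x)b(y)+a'(y)b'(x)$, and then to antisymmetrize. Let $\rho>0$ be the rank of $C$. By (F2), choose a rational point $(x_0,y_0)$ where the rank is $\rho_0\ge(1-2/p)\rho$. Choose bases in which $C(x_0,y_0)$ has blocks $C_{11}=I_{\rho_0}$ and $C_{12}=C_{21}=C_{22}=0$.

The Schur complement $C_{22}-C_{21}C_{11}^{-1}C_{12}$ has generic rank $\rho-\rho_0$. Evaluate it at $(x_0+sx,\,y_0+s'y)$. The coefficient of $ss'$ is the bilinear family
\[
C_{22}(x,y)-C_{21}(x,y_0)C_{12}(x_0,y)-C_{21}(x_0,y)C_{12}(x,y_0).
\]
This coefficient is the value at $s=s'=0$ of a mixed difference quotient. So its rank is at most $4(\rho-\rho_0)\le\rho/2$. Apply induction to it. The dimensions used at the successive stages form a geometric series.
\end{IEEEproof}

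\begin{lemma}\label{lem:half}
Let $A:X\to\End(V)$ be a linear family, and put $C(x,y)=[A_x,A_y]$. Suppose that $\codim P+\dim Q\le r$, and that the family $P\to V/Q$ induced by $C$ has rank at most $\theta$. Let $p\ge17$ and $1\le L\le p$. Then there are
\begin{itemize}
\item a subspace $X'\subseteq X$ of codimension $O(L^3(r+\theta))$,
\item a linear family $T:X'\to\End(V)$ such that $T-A$ has rank $O(L(r+\theta))$, and
\item a subspace $Q'$ of dimension at most $(L+1)\dim Q$,
\end{itemize}
such that the family $V\to V/Q'$ induced by $[T_x,T_y]$ has rank $O(\theta+r/L)$.
\end{lemma}
\begin{IEEEproof}
Write $\simeq$ for equality up to rank $O(\theta+r/L)$.

\emph{Step 1: expansion.}
Let $K\subseteq\bar Q$ be the largest maximizer of $L\dim K-\dim((Q+A(X)K)/Q)$. It is rational by (F3). Put $Q'=Q+A(X)K$, so that $\dim Q'\le(L+1)\dim Q$. Let $a(x):Q/K\to V/Q'$ be induced by $A_x$. By maximality, the family $a$ expands the dimension of every subspace by a factor of at least $L$.

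Take generic $x_1,\dots,x_4$, and write $a_i=a(x_i)$. Let $K_j$ be the kernel of $a_j$ modulo the images of the earlier $a_i$. By (F1), $a(X)K_j$ lies in the sum of the images of $a_1,\dots,a_j$. So $\dim K_j\le4r/L$, and the map $(a_1,\dots,a_4):(Q/K)^4\to V/Q'$ has kernel of dimension $O(r/L)$.

Dually, there are subspaces $P'\subseteq P\subseteq W$ with $\dim(P/P')\le Lr$ and $A(X)P'\subseteq W$, such that the induced family $b(x):P'\to W/P$ has the following property: the map $(b_1,\dots,b_4):P'\to(W/P)^4$ has cokernel of dimension $O(r/L)$. By (F2) and $p\ge L$, we may choose $x_1,x_2$ rational, keeping $x_3,x_4$ generic, so that both bounds still hold.

\emph{Step 2: correcting the family.}
This step is an approximate form of the de Rham--Saito division lemma~\cite{saito}. Define $\beta(x,y):P'\to Q/K$ by composing $C(x,y)$ with a fixed projection onto $Q$. Define $\alpha(x,y):W/P\to V/Q'$ by restricting $C(x,y)$ to a fixed complement of $P$ in $W$. The Jacobi identity, read on $P'$ modulo $Q'$, gives
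\begin{equation}\label{eq:jac}
\alpha_{ij}b_l+\alpha_{jl}b_i+\alpha_{li}b_j\simeq a_i\beta_{jl}+a_j\beta_{li}+a_l\beta_{ij},
\end{equation}
where $\alpha_{ij}=\alpha(x_i,x_j)$ and $\beta_{ij}=\beta(x_i,x_j)$.

Choose maps $\sigma_l$ with $b_i\sigma_l\simeq\delta_{il}I$. Multiplying (\ref{eq:jac}) on the right by $\sigma_l$ gives
\[
\alpha_{ij}\simeq a_i\beta_{jl}\sigma_l+a_j\beta_{li}\sigma_l+a_l\beta_{ij}\sigma_l.
\]
Compare the two choices of $l\notin\{i,j\}$. Since $(a_1,\dots,a_4)$ is almost injective, $\beta_{ij}\sigma_l\simeq0$, and $d_j=\beta_{jl}\sigma_l$ is independent of $l\ne j$ up to $\simeq$. This gives the first relation below. Substituting it in (\ref{eq:jac}) gives the second:
\begin{equation}\label{eq:div}
\alpha_{ij}\simeq a_id_j-a_jd_i,\qquad\beta_{ij}\simeq d_ib_j-d_jb_i.
\end{equation}

Now choose rational $\tau_1,\tau_2$ with $b_i\tau_j\simeq\delta_{ij}I$ for $i,j\le2$, and define the rational linear family
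\[
d(x)=\beta(x,x_2)\tau_2+\beta_{21}\tau_1\,b(x)\,\tau_2.
\]
By (\ref{eq:div}), $d_2\simeq\beta_{21}\tau_1$, and then $d_3\simeq d(x_3)$ and $d_4\simeq d(x_4)$. As $x_3,x_4$ are generic, (\ref{eq:div}) holds for the family $d$ at all pairs of points.

Lift $d$ to a linear family of operators on $V$ that vanish on $P$ and take values in $Q$. Put $A'=A-d$. Its commutator is
\[
C'(x,y)=C(x,y)-(A_xd(y)-A_yd(x))-(d(x)A_y-d(y)A_x)+[d(x),d(y)].
\]
By (\ref{eq:div}),
\begin{equation}\label{eq:two}
C'\simeq0\ \text{ as a map }P'\to V/K,\qquad C'\simeq0\ \text{ as a map }W\to V/Q'.
\end{equation}
Also $A'(X)P'\subseteq W$ and $A'(X)K\subseteq Q'$.

\emph{Step 3: an almost invariant subspace.}
Adjoin to $X$ an element $\iota$ with $A'_\iota=I$. Apply Lemma~\ref{lem:schur} to the first family in (\ref{eq:two}), obtaining families $a^\circ,b^\circ$ through a space $B$. We get a subspace $M_0\subseteq P'$, the space $M_1=W\oplus B$, and a quotient $M_2$ of $V/K$. Each differs from $P'$, $W$ or $V/K$ by dimension $O(\theta+r/L)$. Let $x$ act by
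\[
v\mapsto(A'_xv,\,b^\circ(x)v)\ \text{ from }M_0\text{ to }M_1,\qquad(v,c)\mapsto A'_xv-a^\circ(x)c\ \text{ from }M_1\text{ to }M_2.
\]
Then $x(yv)=y(xv)$ holds exactly for $v\in M_0$. Moreover $r'=\dim(M_1/\iota M_0)=O(Lr+\theta)$.

Choose a subspace $X_1\ni\iota$ which minimizes $\codim X_1+L^2\dim(X_1M_0/\iota M_0)$. Then $\codim X_1\le L^2r'$. Put $W_1=X_1M_0$. We construct $X_2\ni\iota$ and $W_2$ such that
\[
\iota M_0\subseteq W_2\subseteq W_1,\qquad X_2W_2\subseteq\iota W_1,\qquad\dim(X_1/X_2)=\dim(W_2/\iota M_0).
\]
Start with $X_2=X_1$ and $W_2=\iota M_0$. If $X_2v\not\subseteq W_2$ for some $v\in M_0$, replace the pair by $\{x\in X_2:xv\in W_2\}$ and $W_2+X_2v$. The conditions are preserved, because $x(yv)=y(xv)\in\iota W_1$ when $x$ is in the new $X_2$ and $y$ is in the old one.

When the process stops, $X_2M_0\subseteq W_2$. The minimality of $X_1$ then gives $\dim(W_1/W_2)\le r'/L^2$. Put $X'=X_2\cap X$ and $W'=W_2\cap W$. Then $W'$ has codimension $O(Lr+\theta)$ in $V$, and
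\[
A'(X')W'\subseteq W'+K+J
\]
for a fixed subspace $J$ of dimension $O(\theta+r/L)$.

\emph{Step 4: the new family.}
Choose a projection $\pi$ onto $W'$ such that $(I-\pi)(W'+K)\subseteq K$. Put $T_x=\pi A'_x\pi$. On $W'$, the difference $T_x-A'_x$ is the sum of a map into $K$ and a map of rank at most $\dim J$. Since $K+A'(X)K\subseteq Q'$, we get $[T_x,T_y]\simeq C'(x,y)$ on $W'$ modulo $Q'$. This is $\simeq0$ by (\ref{eq:two}). On $\ker\pi$ the commutator vanishes. The bounds on $\codim X'$ and on the rank of $T-A$ follow from the dimensions above.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:comm}]
Apply Lemma~\ref{lem:schur} to $[M_x,M_y]$, and define operators on $V\oplus B$ by
\[
A_x(v,c)=(M_xv-a(x)c,\ b(x)v).
\]
Their commutators map $P$ into $Q\oplus B$. So Lemma~\ref{lem:half} applies with $\theta=0$ and $r=O(\rho)$. It gives a family whose commutators have rank $O(\rho/L)$ modulo a subspace $Q'$ of dimension $O(L\rho)$.

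The transposed family satisfies the hypothesis of Lemma~\ref{lem:half} with $P=Q'^\perp$, $Q=0$, $r=O(L\rho)$ and $\theta=O(\rho/L)$. Apply that lemma with $L^2$ in place of $L$, and transpose back. The commutator family now has rank $O(\rho/L)$.

Fix $L$ to be an absolute constant for which this rank is at most $\rho/2$, and let $p\ge\max(17,L^2)$. We have halved the rank of the commutator, while restricting $X$, enlarging $V$ and changing the operators by $O(\rho)$ each. Repeat until the rank is zero. The total change is $O(\rho+\rho/2+\cdots)=O(\rho)$.
\end{IEEEproof}

\end{document}
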